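\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Reverse isoperimetric inequalities for the Monge-Amp\`ere eigenvalue]{Reverse isoperimetric inequalities for the Monge-Amp\`ere eigenvalue on convex domains with reflection symmetries in high dimensions}
\author{Claude}
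\date{Autonomous unpublished manuscript}

\begin{abstract}
Le conjectured that simplices have the smallest Monge-Amp\`ere eigenvalue among convex domains of a given volume, and that cubes have the smallest one among centrally symmetric domains. The conjecture is known in the plane. In every sufficiently large dimension, we prove the simplex conjecture for all convex domains invariant under an irreducible reflection group, and the cube conjecture for all convex domains having the symmetries of the cube. The inequalities are exact, and we determine the equality cases. As a consequence, the simplex conjecture holds up to a polynomial factor for all permutation invariant convex domains. The proof combines a sharp one-dimensional inequality with dimension-free estimates for the gradients of the eigenfunctions of the simplex and the cube.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

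\subsection{The reverse isoperimetric problem}
On a bounded open convex domain $\Omega\subset\R^n$, there is exactly one constant $\lambda[\Omega]>0$ for which the problem
\begin{equation*}
\det D^2u=\lambda[\Omega]\,|u|^n\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega
\end{equation*}
has a nonzero convex solution. This Monge-Amp\`ere eigenvalue was found by Lions \cite{Ls} for smooth uniformly convex domains, characterized variationally by Tso \cite{Tso}, and extended to all convex domains by Le \cite{L1}. The quantity
$$\J(\Omega)=\lambda[\Omega]\,|\Omega|^2$$
is affine invariant, and it is largest for ellipsoids \cite{BNT, L1}. Le showed that its minimum is attained and proposed the following answer.

\begin{conj}[{\cite[Conjecture 1.5]{L1}}]\label{conj}
(i) Simplices minimize $\J$ among all bounded open convex domains in $\R^n$.\\
(ii) Cubes minimize $\J$ among the centrally symmetric ones.
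\end{conj}

Gu \cite{Gu} recently proved both statements for $n=2$, by moving the vertices of a polygon along shadow systems \cite{RS}. The conjecture is open for every $n\geq3$.

The problem resembles Mahler's problem on the volume product. There, the sharp inequality was obtained under symmetry assumptions by Saint-Raymond \cite{SR} and by Barthe-Fradelizi \cite{BF}, whose theorem covers bodies with the symmetries of the regular simplex. Solutions without such assumptions have recently appeared; see \cite{CLXX} for $n=3$ and \cite{OA} for all $n$. Conjecture \ref{conj} presents two additional difficulties. The eigenvalue has no known duality under polarity, and no formula is known for the conjectured constants or for the corresponding eigenfunctions. Moreover, a proof of (ii) has to decide between the cube and the cross-polytope, which have the same volume product.

Our main result is the following.

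\begin{thm}[The reverse isoperimetric inequalities]\label{main}
There is an absolute constant $n_0$ such that the following holds for every $n\geq n_0$ and every bounded open convex domain $\Omega\subset\R^n$. Let $\Delta$ be a simplex and $Q$ a cube in $\R^n$.
\begin{enumerate}
\item[(i)] If $\Omega$ is invariant under an irreducible finite reflection group, for example under the symmetries of a regular simplex, then
$$\lambda[\Omega]\,|\Omega|^2\geq\lambda[\Delta]\,|\Delta|^2,$$
with equality if and only if $\Omega$ is a simplex.
\item[(ii)] If $\Omega$ is invariant under permutations and sign changes of the coordinates, then
$$\lambda[\Omega]\,|\Omega|^2\geq\lambda[Q]\,|Q|^2,$$
with equality if and only if $\Omega$ is a cube.
\end{enumerate}
\end{thm}

Part (ii) applies to the unit ball of every symmetric norm, and in particular to all $\ell_p$, Orlicz and Lorentz balls. For domains with fewer symmetries, we lose only a polynomial factor.

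\begin{cor}\label{perm}
There is an absolute constant $c>0$ such that $\J(\Omega)\geq c\,n^{-4}\J(\Delta)$ for every bounded open convex domain $\Omega\subset\R^n$ that is invariant under permutations of the coordinates.
\end{cor}

Both results are proved in Section \ref{sec_proof}.

\begin{rem}
We do not prove Conjecture \ref{conj} in full. Our arguments need both the symmetry and the largeness of $n$, and the value of $n_0$ that they give is very large. They do not use Mahler's inequality.
\end{rem}

\subsection{On the proof of Theorem \ref{main}}
We treat two cases in parallel. In each of them, a group $G$ acts on an $n$-dimensional space $V\subset\R^N$ and preserves a model domain $T$.

{\it Case S.} Here $N=n+1$, $V=\{x\in\R^N:\sum x_i=0\}$, $G$ is the group of permutations, and $T=\{x\in V: x_i<1\text{ for all }i\}$ is a regular simplex.

{\it Case Q.} Here $N=n$, $V=\R^n$, $G$ is the group of signed permutations, and $T=(-1,1)^n$.

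An {\it invariant domain} is a bounded open convex subset of $V$ preserved by $G$. We measure how far it sticks out of $T$ by
$$\exc(\Omega)=\max_{x\in\ov\Omega}\frac1N\sum_{i=1}^N(x_i-1)_+.$$
Theorem \ref{main} follows from a global and a local statement. In both, $n$ is large.

\begin{prop}\label{global}
Let $\Omega$ be an invariant domain with $|\Omega|=|T|$ and $\lambda[\Omega]\leq\lambda[T]$. Then, after replacing $\Omega$ by $-\Omega$ if necessary, $\exc(\Omega)\leq Cn^{-1/16}$.
\end{prop}

\begin{prop}\label{local}
Let $\Omega\neq T$ be an invariant domain with $|\Omega|=|T|$ and $\exc(\Omega)\leq n^{-1/17}$. Then $\lambda[\Omega]>\lambda[T]$.
\end{prop}

For Proposition \ref{global}, we order the coordinates and reduce the problem, at the cost of a factor $e^{Cn^{3/4}}$, to an inequality for convex functions of one variable. Its sharp constants come from a singular solution of the equation $\gamma'=-e^{t\gamma}$. We prove it by adding sublevel intervals, an operation in the spirit of shadow systems. This leaves only a one-parameter family to be examined.

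Proposition \ref{local} allows no error term, so its proof must use the true eigenfunction of $T$. Minkowski's first inequality bounds $\lambda[\Omega]$ from below in terms of the integral of the support function of $\Omega$ over the gradient image of this eigenfunction. {\it The main difficulty is to understand this gradient image uniformly in the dimension.} Theorem \ref{grad} shows that its rescaled coordinates have bounded moments of all orders and are rarely small. To prove it, we reuse slices of the eigenfunction near a facet as test functions in the middle of $T$.

\vglue 0.2cm
We write $c$ and $C$ for positive absolute constants, and we indicate any dependence on a parameter by a subscript. In particular, they never depend on $n$, which is assumed to be large. The support function of a set $E$ is $h_E$, and its volume is $|E|$.

\vglue 0.2cm
Section \ref{sec_pre} contains preliminary facts. The gradient estimates are proved in Section \ref{sec_est}, and Proposition \ref{local} in Section \ref{sec_loc}. Section \ref{sec_1d} is devoted to the one-dimensional inequality. In Section \ref{sec_proof}, we prove Proposition \ref{global}, Theorem \ref{main} and Corollary \ref{perm}.

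\section{Preliminaries}\label{sec_pre}

\subsection{The eigenvalue and support functions}
It is convenient to call the concave function $f=-u$ the eigenfunction. It is smooth and strictly concave in $\Omega$, unique up to a positive factor, and it minimizes the Rayleigh quotient $\int|u|\det D^2u\big/\int|u|^{n+1}$. The eigenvalue decreases when the domain increases. These facts are proved in \cite{L1}. Moreover, $f$ is Lipschitz \cite[Theorem 1.1]{L2}. If $\max f=1$, comparison with a cone gives
\begin{equation}\label{cone}
\int_\Omega f^{n}\geq\int_\Omega f^{n+1}\geq\binom{2n+1}{n}^{-1}|\Omega|\geq4^{-n}|\Omega|.
\end{equation}

For a Borel function $g\geq0$ on $\Omega$, let
$$\Psi_g(y)=\sup_{x\in\Omega}\big(g(x)+x\cdot y\big)-h_\Omega(y)\geq0.$$
If $g$ is concave, Lipschitz and zero on $\p\Omega$, then the Monge-Amp\`ere energy of $-g$ equals $(n+1)\int\Psi_g\,dy$; see Zhou \cite[Lemma 2.2]{Z} or \cite[Lemma 2.1]{Gu}. It follows that for every Borel $g\geq0$,
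\begin{equation}\label{var}
\lambda[\Omega]\int_\Omega g^{n+1}\,dx\leq(n+1)\int_{\R^n}\Psi_g\,dy,\qquad\text{with equality for }g=f.
\end{equation}
Indeed, if $g$ is bounded with compact support, its least concave majorant is Lipschitz, vanishes on $\p\Omega$, and has the same $\Psi_g$. The general case follows by monotone convergence.

\begin{lem}\label{sets}
(i) For every Borel set $E\subset\Omega$ of positive measure, $n!\,\lambda[\Omega]\,|E|\leq\int e^{h_E-h_\Omega}\,dy$.\\
(ii) Some superlevel set $K$ of the eigenfunction satisfies $8(n+1)!\,\lambda[\Omega]\,|K|\geq\int e^{h_K-h_\Omega}\,dy$.
\end{lem}

\begin{proof}
For $g=t1_E$, we have $\Psi_g=(t+h_E-h_\Omega)_+$. By homogeneity,
$$(n+1)\int\Psi_g=\frac{t^{n+1}}{n!}\int e^{h_E-h_\Omega}.$$
This gives (i). Let $\max f=1$. By the layer cake formula, there is $t\in(0,1)$ such that $K=\{f\geq t\}$ satisfies $(n+1)t^n|K|\geq\int f^{n+1}$. Then $t\geq1/8$ by \eqref{cone}. Since $f\geq t1_K$, the equality case of \eqref{var} gives (ii).
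\end{proof}

The next lemma is a tangent form of Salani's Brunn-Minkowski inequality \cite{Sal}.

\begin{lem}\label{tangent}
Let $f$ be the eigenfunction of $T$ and let $P=-Df(T)$. For every bounded open convex domain $\Omega\subset V$,
$$\big(\lambda[\Omega]-\lambda[T]\big)\int_Tf^{n+1}\,dx\geq(n+1)\int_P(h_T-h_\Omega)\,dy.$$
\end{lem}

\begin{proof}
Let $g$ be the eigenfunction of $\Omega$ with $\int g^{n+1}=\int f^{n+1}$. The convex body
$$K_f=\{(x,\zeta)\in\ov T\times\R^{n+1}:|\zeta|\leq f(x)\}$$
has the same volume as the analogous body $K_g$. By Minkowski's first inequality, the integral of $h_{K_g}$ against the surface area measure of $K_f$ is at least that of $h_{K_f}$. For $|\theta|=1$, the outer normal at $(x,f(x)\theta)$ is parallel to $(-Df(x),\theta)$, and $h_{K_g}(y,\theta)=\Psi_g(y)+h_\Omega(y)$. Thus
$$\int_T(\Psi_g+h_\Omega)(-Df)\,f^n\,dx\geq\int_T(\Psi_f+h_T)(-Df)\,f^n\,dx.$$
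Substitute $y=-Df(x)$, so that $dy=\lambda[T]f^n\,dx$. Since $\Psi_g\geq0$, and $\Psi_f=0$ outside $P$, the equality case of \eqref{var} completes the proof.
\end{proof}

\subsection{The fundamental chamber}
Let $\W$ be the cone of $x\in V$ with $x_1\geq\dots\geq x_N$, and also $x_n\geq0$ in Case Q. It is a fundamental domain for $G$. For $1\leq k\leq n$, put
$$S_k(x)=x_1+\dots+x_k,\qquad\xi_k(x)=x_k-x_{k+1},$$
with $x_{n+1}=0$ in Case Q. In the coordinates $\xi_k$, the cone $\W$ is the positive orthant. Lebesgue measure is $N^{-1/2}d\xi$ in Case S and $d\xi$ in Case Q. Summation by parts gives
\begin{equation}\label{abel}
x\cdot y=\sum_{k=1}^n\xi_k(x)S_k(y)\qquad(x,y\in V).
\end{equation}
For $x\in\W$, the sequence $S_k(x)$, with $S_0=0$, is nonnegative and concave. It is nondecreasing in Case Q, and ends with $S_N=0$ in Case S. Moving a point to $\W$ by an element of $G$ does not decrease any $S_k$. By \eqref{abel} and separation, we obtain the classical majorization principle:
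\begin{equation}\label{major}
\text{if }x,x'\in\W\text{ and }S_k(x')\leq S_k(x)\text{ for all }k\leq n,\text{ then }x'\in\conv(Gx).
\end{equation}

Let $q_k$ be the barycenter of the face $\{x_1=\dots=x_k=1\}$ of $\ov T$. Then $\ov T\cap\W=\conv(0,q_1,\dots,q_n)$. Averaging over the stabilizer of this face shows that
\begin{equation}\label{average}
k^{-1}S_k(x)\,q_k\in\conv(Gx)\qquad(x\in V).
\end{equation}
Finally, we set
$$\hat y_i=y_i-\min_jy_j,\quad d_i(x)=1-x_i\quad\text{(Case S)};\qquad\hat y_i=|y_i|,\quad d_i(x)=1-|x_i|\quad\text{(Case Q)}.$$
Then $h_T(y)=\sum\hat y_i$ and $h_T(y)-x\cdot y\geq\sum d_i(x)\hat y_i$. Equality always holds in Case S, and it holds in Case Q when $x_iy_i\geq0$ for all $i$. The space $V$ is a union of $N$ cones in Case S, or $2^n$ cones in Case Q, each of which is an orthant with the nonzero $\hat y_i$ as coordinates.

\section{Estimates}\label{sec_est}

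In this section, $f$ is the eigenfunction of $T$ with $\max f=1$, $\Psi=\Psi_f$, $\lambda=\lambda[T]$, and $P=-Df(T)$. Let $\PP$ and $\E$ refer to the uniform distribution on the bounded set $P$. We regard $f$ and $d_i$ as functions of $y=-Df(x)$, so that $x$ has density proportional to $f^n$. Put $Y_i=n\hat y_i$.

\begin{thm}[Dimension-free gradient estimates]\label{grad}
Fix an integer $j\geq1$. For all large $n$, every index $i$, every set $J$ of $j$ indices, and $0<\e\leq1$,
$$\E Y_i^j\leq C_j,\qquad\PP\big(0<Y_l\leq\e\text{ for all }l\in J\big)\leq C_j\,\e^{j/2}.$$
\end{thm}

\begin{proof}
{\it Step 1 (Identities).} By symmetry, $\Psi(y)=\max_{x\in\ov T}\big(f(x)-\sum d_i(x)\hat y_i\big)$. This function is Lipschitz and vanishes outside $P$. Almost everywhere in $P$,
$$\p\Psi/\p\hat y_i=-d_i,\qquad f=\Psi-y\cdot D\Psi.$$
From \eqref{cone} and H\"older's inequality, we get
\begin{equation}\label{neg}
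\E f^{-j}=\int f^{n-j}\Big/\int f^n\leq4^j\qquad(j\leq n).
\end{equation}
Integration by parts along rays gives, for $r\geq0$,
\begin{equation}\label{ray}
(n+r+j)\,\E[\Psi^jY_1^r]=j\,\E[f\Psi^{j-1}Y_1^r],\qquad\text{and hence}\qquad\E[(n\Psi)^jY_1^r]\leq j^j\,\E[f^jY_1^r].
\end{equation}
Let $r\geq2$. Integration by parts in $\hat y_1$, followed by \eqref{ray}, gives
$$\E[d_1Y_1^{r+1}]=(r+1)\,\E[n\Psi Y_1^r]\leq(r+1)\,\E[fY_1^r].$$
Since $fY_1^r=(d_1Y_1^{r+1})^{\frac r{r+1}}(f^{r+1}d_1^{-r})^{\frac1{r+1}}$, H\"older's inequality yields
\begin{equation}\label{first}
\E[fY_1^r]\leq(r+1)^r\,\E[f^{r+1}d_1^{-r}].
\end{equation}

{\it Step 2 (Slices as test functions).} In Case S, let $t=y_1-\min_{l\geq2}y_l$ and $y_i'=y_i-\min_{l\geq2}y_l$ for $i\geq2$. In Case Q, let $t=y_1$ and $y_i'=y_i$. Write $dy=dt\,dy'$ and $dx=dx_1\,dx'$. For $0<\delta<1/2$, let $f_\delta$ be the restriction of $f$ to the slice $\{x_1=1-\delta\}$ of $\ov T$, and let
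$$U(\delta,y')=\max_{x_1=1-\delta}\Big(f(x)-\sum_{i\geq2}d_i(x)|y_i'|\Big)\geq0.$$
Then
\begin{equation}\label{UPsi}
\Psi(t,y')\geq U(\delta,y')-\delta t\qquad(t\geq0).
\end{equation}

Given $s>0$, we define $g$ by copying $(f_\delta-s)_+$ to each slice $\{x_1=1-\delta'\}$ with $1/2<\delta'<1$, and setting $g=0$ elsewhere. In Case Q, we copy by translation. In Case S, we use the homothety of ratio $\frac{N-\delta'}{N-\delta}\in(1-\frac1N,1)$ centered at the opposite vertex, and we multiply the values by the same ratio. At the points of these slices,
$$h_T(y)-x\cdot y\geq\sum_{i\geq2}d_i(x)|y_i'|+|t|/2.$$
Therefore $\Psi_g\leq(U-s-|t|/2)_+$, and \eqref{var} gives
$$\lambda\int(f_\delta-s)_+^{n+1}\,dx'\leq Cn\int(U-s)_+^2\,dy'.$$
Multiplying by $s^{r-1}$ and integrating in $s$, we find
\begin{equation}\label{slice}
\lambda\int f_\delta^{n+1+r}\,dx'\leq C_r\,n^{r+1}\int U^{r+2}\,dy'.
\end{equation}
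If $0<t<U/(2\delta)$, then $\delta\leq\Psi(t,y')/t$ by \eqref{UPsi}. Hence, for each $y'$,
$$\int_0^{1/2}\frac{U^{r+2}}{\delta^r}\,d\delta=C_r\int_0^{1/2}\delta^2\int_0^{U/(2\delta)}t^{r+1}\,dt\,d\delta\leq C_r\int_0^\infty\Psi^3t^{r-2}\,dt.$$
We combine this with \eqref{slice}, the relation $dy=\lambda f^ndx$, and \eqref{ray}. Since $f\leq1$,
$$\E[f^{r+1}d_1^{-r}]\leq2^r+C_r\,\E[(n\Psi)^3Y_1^{r-2}]\leq C_r\big(1+\E[fY_1^{r-2}]\big).$$
Together with \eqref{first}, this gives $\E[fY_1^r]\leq C_r$ for all even $r$, by induction. The first estimate of the theorem now follows from \eqref{neg} and the Cauchy-Schwarz inequality.

{\it Step 3 (Small coordinates).} We have $\E d_i^{j+1}\leq C_j$. This is clear in Case Q. In Case S, $d_i$ is a nonnegative log-concave random variable with mean one, so its moments are bounded.

Let $R=\{0<Y_l\leq\e\text{ for all }l\in J\}$. On each orthant meeting $R$, apply Morrey's inequality with exponent $j+1$ to $n\Psi$ as a function of $(Y_l)_{l\in J}\in[0,1]^j$. Its partial derivatives are $-d_l1_P$. Integrating in the remaining variables, summing over the orthants, and using \eqref{ray}, we obtain
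$$\int_R(n\Psi)^{j+1}\,dy\leq C_j\,\e^j\,|P|\;\E\big[(n\Psi)^{j+1}+d_1^{j+1}\big]\leq C_j\,\e^j\,|P|.$$
For $y\in P$, the formula for $\Psi$ gives $n\Psi((1-1/n)y)\geq f$, where $f$ is evaluated at $y$. As $(1-1/n)R\subset R$, it follows that $\E[f^{j+1}1_R]\leq C_j\e^j$. We conclude by \eqref{neg} and the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of Proposition \ref{local}}\label{sec_loc}

\begin{proof}[Proof of Proposition \ref{local}]
Let $M=n^{1/289}$, so that $\exc(\Omega)\leq M^{-17}$. Let $\tau=\max_{\ov\Omega}x_1$. Then $\Omega\subset\tau T$, and the hypotheses give $1<\tau\leq1+NM^{-17}$.

{\it Step 1 (Reduction to good directions).} Call $y\in P$ {\it good} if all $Y_i\leq M$, at most $N/M$ of the $Y_i$ are $\leq M^{-3}$, and at least $n$ of them are $\geq n^{-20}$. We claim that
\begin{equation}\label{good}
h_\Omega(y)\leq\Big(1-\frac{\tau-1}{2n^2}\Big)h_T(y)\qquad\text{for every good }y.
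\end{equation}
Assume this for now. By Theorem \ref{grad}, the first and third conditions fail with probability at most $C_jNM^{-j}$ and $Cn^{-9}$, respectively. The second fails with probability at most $C_jM^{-j/2}$, by Markov's inequality applied to the number of $j$-element sets of indices with $0<Y_l\leq M^{-3}$. Fixing $j$ large, we see that $y$ is good with probability at least $1-Cn^{-9}$.

We have $h_T\geq M^{-3}/2$ on the good set, $h_\Omega\leq\tau h_T$ everywhere, and $\E h_T^2\leq C$. Hence
$$\E(h_T-h_\Omega)\geq(\tau-1)\big(cn^{-2}M^{-3}-Cn^{-4}\big)>0,$$
and Lemma \ref{tangent} gives $\lambda[\Omega]>\lambda[T]$.

It remains to prove \eqref{good}. We may assume that $y\in\W$, and that $h=h_\Omega(y)/h_T(y)$ exceeds $1-1/n$. Let $\Omega'=\Omega/h$, let $\|\cdot\|$ be its gauge function, and let $\tau'=\tau/h\in[1,n]$.

{\it Step 2 (The contact point is close to a vertex).} Choose $x\in\ov{\Omega'}\cap\W$ with $x\cdot y=h_T(y)$. The numbers $d_i=1-x_i$ increase with $i$, and $\sum d_iY_i=0$. Put $\e=\frac1N\sum(x_i-1)_+$. Then
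$$\e\leq\min\{2M^{-17},\tau'-1\},\qquad\sum(d_i)_+Y_i\leq MN\e.$$
Let $j_1=\lfloor N-2N/M\rfloor$. At least $N/M$ indices $i\geq j_1$ have $Y_i>M^{-3}$, and $Y_n\geq n^{-20}$. Thus
\begin{equation}\label{dbound}
d_{j_1}\leq M^5\e,\qquad d_n\leq n^{22}\e.
\end{equation}
Write $D_j(x)=j-S_j(x)=d_1+\dots+d_j$. If $d_j>0$, then $D_j(x)\leq-N\e+jd_j$. Therefore
\begin{equation}\label{D1}
D_j(x)\leq0\quad\text{for }j\leq N/M^5,\qquad D_j(x)\leq2NM^{-12}\quad\text{for }j\leq j_1.
\end{equation}
For $j>j_1$, we use $d_i\leq1$ in Case Q, and the convexity of $D_j$ together with $D_N=N$ in Case S. This gives
\begin{equation}\label{D2}
D_j(x)\leq3N/M\quad\text{(Case Q)},\qquad N-D_j(x)\geq(N-j)M/3\quad\text{(Case S)}.
\end{equation}

{\it Step 3 (A volume estimate).} Let $X$ and $X'$ be uniform random points of $\conv(q_1,\dots,q_n)$ and $\conv(q_2,\dots,q_n)$, and let $\mathbf E$ denote expectation with respect to them. By polar coordinates and symmetry, $h^{-n}=|\Omega'|/|T|=\mathbf E\|X\|^{-n}$. So $h\leq\mathbf E\|X\|$ by Jensen's inequality. The point $X$ has the law of $sq_1+(1-s)X'$, where $s$ is independent of $X'$ and has mean $1/n$. Since $\|q_1\|=1/\tau'$ by \eqref{average},
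\begin{equation}\label{hX}
h\leq\frac1{n\tau'}+\Big(1-\frac1n\Big)\mathbf E\|X'\|.
\end{equation}

In Case Q, the numbers $d_i(X')$, $i\geq3$, are the increasing rearrangement of independent uniform variables on $[0,1]$. In Case S, they are that of $NE_i/(E_3+\dots+E_N)$, with independent standard exponential variables $E_i$. By Chernoff's bound, the following hold with probability at least $1-e^{-\sqrt M}$:
\begin{itemize}
\item at most $N/(2M^5)$ of the $d_i(X')$ are below $M^{-6}$;
\item in Case Q, at most $N/2$ of them are below $1/4$;
\item in Case S, all of them are at most $M/3$.
\end{itemize}
On this event, $D_j(X')\geq N/(2M^{11})$ for $j\geq N/M^5$. For $j>j_1$, we also have $D_j(X')\geq N/10$ in Case Q, and $N-D_j(X')\leq(N-j)M/3$ in Case S. Comparing with \eqref{D1} and \eqref{D2}, we get $D_j(X')\geq D_j(x)$ for all $j\leq n$. Hence $\|X'\|\leq1$ by \eqref{major}.

Outside this event, we use the bound $\|X'\|\leq1+2n^{24}\e$. When $n^{22}\e\leq1/2$, it follows from \eqref{major}, because $S_j(X')\leq j$ and $S_j(x)\geq j(1-n^{22}\e)$ by \eqref{dbound}. Otherwise, it follows from $S_j(q_1)\geq1/n$, which gives $\|X'\|\leq n^2\|q_1\|\leq n^2$.

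Since $\e\leq\tau'-1$, the estimate \eqref{hX} becomes
$$h\leq1-\frac{\tau'-1}{n\tau'}+2n^{24}e^{-\sqrt M}(\tau'-1)\leq1-\frac{\tau'-1}{2n^2}.$$
In particular, $h\leq1$. So $\tau'\geq\tau$, and \eqref{good} follows.
\end{proof}

\section{A one-dimensional reverse isoperimetric inequality}\label{sec_1d}

A {\it profile} is a concave function $A\in C[0,1]\cap C^1(0,1)$ that is $C^2$ with $A''<0$ away from its maximum point, and satisfies
$$A(0)=0,\qquad A(1)=0\quad\text{(Case S)},\qquad A'(1^-)=0\quad\text{(Case Q)}.$$
We set
$$\F(A)=\int_0^1\log(-AA'')\,du.$$
This is well defined in $[-\infty,\infty)$, because
\begin{equation}\label{mass}
\int_0^1-A''\,u(1-u)\,du\leq2\max A.
\end{equation}

\subsection{The sharp constants}
The solutions of
$$\gamma'(t)=-e^{t\gamma(t)}$$
with $\gamma(0)=j$ exist for all $t\geq0$ and increase with $j$. If $\gamma(t)>0$, then $s\mapsto e^{-t\gamma(s)/2}$ has derivative at least $t/2$ on $[t/2,t]$, so $t\gamma(t)\leq2\log(4/t^2)$. Letting $j\to\infty$, we obtain a decreasing solution $\gamma$ on $(0,\infty)$ with $\gamma(0^+)=\infty$. By the equation, it vanishes at a point $t_0$ and has a finite negative limit at infinity.

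We also have $t\gamma>1$ near $0$. Indeed, near $0$ the function $t\gamma$ is increasing wherever it is at most $1$. If it were at most $1$ at such a point, this would persist down to $t=0$, and $\gamma'$ would be bounded.

Let $I=(0,\infty)$ in Case S and $I=(0,t_0)$ in Case Q. Write $\gamma(I)=(-y_*,\infty)$, so that $y_*=0$ in Case Q. Define
$$m=2/y_*\quad\text{(Case S)},\qquad m=t_0\quad\text{(Case Q)},\qquad\kappa=m^2.$$
Further, let
$$\Phi(t)=\int_t^{t_0}\gamma,\qquad\psi(y)=\sup_{t\in I}\big(-ty-\Phi(t)\big),\qquad Z=\int_Ie^{-\Phi}\,dt.$$
The function $\Phi$ is convex and nonnegative, with $\Phi(0^+)=\infty$. Let $\nu$ be the probability measure $Z^{-1}e^{-\Phi}dt$ on $I$. At $y=\gamma(t)$, we have $\psi'(y)=-t$ and $e^\psi|dy|=e^{-\Phi}dt$. So, under $\nu$, the variable $\gamma$ has the decreasing density $e^\psi/Z$ on $(-y_*,\infty)$. Integrating in $y$, we find
\begin{equation}\label{id1}
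\int t(\gamma+y_*)\,d\nu=1,\qquad e^{\psi(-y_*)}/Z=\int t\,d\nu.
\end{equation}
Integrating in $t$ instead, we find that the pair $(\int\gamma\,d\nu,\int t\gamma\,d\nu)$ equals $(0,-1)$ in Case S and $(1/Z,\,t_0/Z-1)$ in Case Q. Consequently,
\begin{equation}\label{id2}
\int t\,d\nu=m\quad\text{(Case S)},\qquad Z=t_0/2\quad\text{(Case Q)}.
\end{equation}
The formula $A_*(\nu(0,t))=e^{-\Phi(t)}/Z$ defines a profile with $A_*'=\gamma$ and $-A_*A_*''=e^{t\gamma}$. Thus $\F(A_*)=-1$ in Case S and $\F(A_*)=1$ in Case Q.

\begin{lem}\label{kappa}
In Case S, $\kappa\leq144/e^3<7.17$. In Case Q, $2<\kappa<2.86$.
\end{lem}

\begin{proof}
For $s>y_*$, the inequality $e^r\geq(er/3)^3$ gives
$$\frac1{2(s-y_*)^2}=\int_I(\gamma+s)^{-3}e^{t\gamma}\,dt\geq\int_I(et/3)^3e^{-st}\,dt.$$
In Case S, take $s=2y_*$. In Case Q, take $s=3/t_0$ to obtain $\kappa\leq121.5/(6e^3-78)<2.86$. In this case $\psi(0)=0$, so \eqref{id1} and \eqref{id2} also give $2/t_0=\int t\,d\nu<t_0$.
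\end{proof}

\subsection{The inequality}
Let $\varphi\geq0$ be a convex function with $\varphi(0)=0$, defined on $\R$ in Case S and on $[0,\infty)$ in Case Q. We call $\varphi$ a {\it potential} if it is continuous and piecewise linear on a compact interval of positive length, and equals $+\infty$ elsewhere. With $\varphi^*$ denoting the Legendre transform, define $L=L(\varphi)$ by
$$-2\log L=\sup_{A}\Big\{1+\F(A)-\int_0^1\varphi^*(A')\,du\Big\},$$
where $A$ ranges over all profiles. Put
$$v=\int e^{-\varphi/2},\qquad v_\pm=\int_{\pm x>0}e^{-\varphi/2},\qquad w=\int\frac\varphi2\,e^{-\varphi/2},\qquad\Gamma(\varphi)=2\log\frac vL.$$
Here $L^{-2}$ plays the role of the eigenvalue, and $v$ that of the volume. The quantity $\Gamma$ is invariant under dilations of $x$, and also under reflection in Case S.

\begin{prop}\label{oneD}
Every potential satisfies
$$\Gamma(\varphi)\geq\log\kappa+c\,\frac{v-w+\min\{v_+,v_-\}}{v}\quad\text{(Case S)},\qquad\Gamma(\varphi)\geq\log\kappa+c\,\frac wv\quad\text{(Case Q)}.$$
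Moreover, $0\leq w\leq v$.
\end{prop}

\begin{proof}
{\it Step 1 (Subadditivity).} For $\sigma\geq0$, write $\{\varphi\leq\sigma\}=[-r_-(\sigma),r_+(\sigma)]$. We add potentials by adding their functions $r_\pm$. By the layer cake formula, $v$, $v_\pm$ and $w$ are additive. We show that $L$ is subadditive.

A profile has an increasing branch and, in Case S, a decreasing one. On these branches, regard $1/|A'|$ as a function $\omega_\pm$ of $s=A/\max A\in(0,1)$. These functions are positive, integrable and $C^1$, with $\omega_\pm'>0$ and $\omega_\pm(1^-)=\infty$. Conversely, any such functions determine a profile through
$$|du|=(\max A)\,\omega_\pm\,ds,\qquad1/\max A=\sum_\pm\int_0^1\omega_\pm\,ds.$$
Since $-AA''=s\omega_\pm'/\omega_\pm^3$, the inequality $1+\F(A)-\int\varphi^*(A')\geq-2\log\ell$ is equivalent to
$$\sum_\pm\int_0^1\Big[\omega_\pm\log\frac{es\,\omega_\pm'}{\omega_\pm}+2\omega_\pm\log\frac\ell{\omega_\pm}-\sup_{\sigma\geq0}\big(r_\pm(\sigma)-\sigma\omega_\pm\big)\Big]ds\geq0.$$
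The integrand is concave and homogeneous of degree one in $(\omega_\pm,\omega_\pm',\ell,r_\pm)$. Hence the inequality is preserved when these data are added, and $L$ is subadditive.

{\it Step 2 (Elementary potentials).} For $a\geq0$, let $\varphi_a(x)=ax$ on $[0,1]$, and $\varphi_a=+\infty$ elsewhere. We claim that
\begin{equation}\label{elem}
\Gamma(\varphi_a)-\log\kappa\geq\frac c{1+a}\quad\text{(Case S)},\qquad\Gamma(\varphi_a)-\log\kappa\geq c\min\{a,1\}\quad\text{(Case Q)}.
\end{equation}
Let $(a_0,q)=(5,2)$ in Case S and $(a_0,q)=(4,1)$ in Case Q.

Suppose first that $a\geq a_0$. Dilate $\varphi_a$ to the function $x$ on $[0,a]$. For this function, $\varphi^*(y)=a(y-1)_+$ and $v=2(1-e^{-a/2})$. Take $A(u)=A_*(1-u)/y_*$ in Case S and $A(u)=u-u^2/2$ in Case Q. Then $1+\F(A)+\log4$ equals $\log\kappa$ in the first case and $\log(8/e)>\log\kappa$ in the second. Moreover, $A'\leq1$, and the distribution of $A'$ has density at most $q$; in Case S, this follows from \eqref{id1} and \eqref{id2}. Testing with $tA$, where $t=1+2/(qa)$, we get
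$$\Gamma(\varphi_a)-\log\kappa\geq2\log t-\frac{qa(t-1)^2}{2t}+2\log(1-e^{-a/2})\geq\frac2{qa+1}+2\log(1-e^{-a/2}).$$
The function $-(qa+1)\log(1-e^{-a/2})$ decreases for $a\geq2$, and it is less than $0.95$ at $a_0$. So the right hand side is at least $0.1/(qa+1)$. In Case Q, we gain in addition the constant $\log(8/(e\kappa))>0$. This proves \eqref{elem} for $a\geq a_0$.

For $a\leq a_0$, we interpolate. The functional $\F$ is concave, and $\varphi_a^*(y)=(y-a)_+$ is jointly convex in $(y,a)$. Also, $v(\varphi_a)=e^{-a/4}\sinh(a/4)/(a/4)$, so the second derivative of $2\log v(\varphi_a)$ in $a$ is at most $1/24$. Thus, if two smooth profiles give lower bounds $\Gamma_0$ and $\Gamma_1$ at $a=0$ and $a=a_0$, their convex combinations give
\begin{equation}\label{interp}
\Gamma(\varphi_{ta_0})\geq(1-t)\Gamma_0+t\Gamma_1-\frac{a_0^2}{48}\,t(1-t)\qquad(0\leq t\leq1).
\end{equation}
A profile is determined by the distribution of $A'$. Let $\mathsf g$ and $\mathsf e$ be standard Gaussian and exponential variables. Direct integration gives the following values, where $0.5772\ldots$ is Euler's constant.
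\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
Case&$a$&law of $A'$&$\F(A)$&$\int(A'-a)_+$&lower bound for $\Gamma(\varphi_a)$\\ \hline
S&$0$&$5\mathsf g$&$2\log5$&$5/\sqrt{2\pi}$&$2.22$\\
S&$5$&$7.5(1-\mathsf e)$&$2\log7.5-0.5772\ldots$&$7.5(e^{-1/3}-2/3)$&$2.07$\\
Q&$0$&that of $t_0A_*'$&$1+2\log t_0$&$2$&$\log\kappa$\\
Q&$4$&$4|\mathsf g|$&$2\log4$&$0.6665\ldots$&$1.42$
\end{tabular}
\end{center}
In Case S, the right hand side of \eqref{interp} exceeds $2$, while $\log\kappa<1.97$. In Case Q, it is at least $\log\kappa+0.03t$, because $\log\kappa<1.051$. Hence \eqref{elem} holds.

{\it Step 3 (Decomposition).} The functions $r_\pm$ are concave, piecewise linear and eventually constant. So they are finite sums of nonnegative multiples of $1$ and of functions $\min\{\sigma,a\}$. In other words, $\varphi$ is a sum of dilates of potentials $\varphi_a$ and, in Case S, of their reflections. For $\varphi_a$, we have $w/v=1-\frac{a/2}{e^{a/2}-1}\in[0,1]$. The deficit $\mathcal D=v-\sqrt\kappa\,L$ is superadditive by Step 1. Therefore \eqref{elem} gives $\mathcal D\geq c(v-w)$ in Case S and $\mathcal D\geq cw$ in Case Q.

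In Case S, we also need $\mathcal D\geq c\min\{v_+,v_-\}$. On each side, add the coefficients of the pieces $\min\{\sigma,a\}$ with $a\geq5$, and let $s$ be the smaller of the two sums. If $s>0$, collect such pieces with total coefficient $s$ on each side, splitting one if necessary, into a single potential $\tilde\varphi$. Then $\tilde\varphi\geq|x|/s$, and the profile $u(1-u)/s$ shows that $L(\tilde\varphi)\leq s\sqrt{e/2}$. Thus
$$\sqrt\kappa\,L(\tilde\varphi)\leq3.13s,\qquad v(\tilde\varphi)\geq4s(1-e^{-5/2})\geq3.67s.$$
So $\mathcal D\geq cv$ holds for $\tilde\varphi$. It also holds for all remaining pieces on one of the two sides, as they have $a<5$. The other pieces have $\mathcal D\geq0$. Summing gives the required bound.

Finally, $\Gamma-\log\kappa=-2\log(1-\mathcal D/v)\geq2\mathcal D/v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

Set $J_n=\kappa^n/n!$ in Case S and $J_n=(4\kappa)^n/n!$ in Case Q. Note that $|T|=\sqrt N\,N^n/n!=e^{n+O(\log n)}$ in Case S.

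\subsection{An upper bound for the simplex and the cube}
The behavior of $\lambda[T]$ for large $n$ was asked for in \cite{L3}, where balls are treated. We need the following bound.

\begin{lem}\label{upper}
We have $\J(T)\leq e^{Cn^{3/4}}J_n$.
\end{lem}

\begin{proof}
Let $\ov\Phi=\int\Phi\,d\nu$. Consider the set of $t\in I^N$ on which $\sum\Phi(t_i)$ and $\sum t_i$ are within $n^{3/4}$ of their means under $\nu^{\otimes N}$. By Chebyshev's inequality, it has probability at least $1/2$. Hence its volume is at least $\frac12Z^Ne^{N\ov\Phi-n^{3/4}}$.

In Case Q, let $m'=m$, and let $E\subset mT$ consist of the points $x$ for which $(m-|x_i|)_i$ lies in this set. In Case S, choose by Fubini's theorem a large section $\sum t_i=Nm'$, where $|m'-m|\leq n^{-1/4}$, and let $E\subset m'T$ be its image under $x_i=m'-t_i$. In both cases, for $x\in E$,
$$x\cdot y-h_{m'T}(y)\leq-\sum t_i\hat y_i\leq\sum\Phi(t_i)+\sum\psi(\hat y_i-y_*)-y_*\sum t_i.$$
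The last term is $-2N+O(n^{3/4})$ in Case S, and $0$ in Case Q. We exponentiate and integrate over the orthants, using $\int_{-y_*}^\infty e^\psi=Z$ and $\psi(-y_*)<\infty$. By Lemma \ref{sets}(i), $n!\,\lambda[m'T]$ is at most $e^{-2n+Cn^{3/4}}$ in Case S and $e^{Cn^{3/4}}$ in Case Q. It remains to multiply by $|m'T|^2$.
\end{proof}

\subsection{Integrals over the chamber}

\begin{lem}\label{chamber}
Let $K$ be the closure of an invariant domain, and let $x\in\W\cap(1-n^{-1/3})K$. There is $z\in\W\cap\p K$ such that all $s_k=S_k(z-x)$ are positive and
$$\int_Ve^{\max_{x'\in Gx}x'\cdot y-h_K(y)}\,dy\geq|G|\,e^{-n^{3/4}}\prod_{k=1}^ns_k^{-1}.$$
\end{lem}

\begin{proof}
Let $z\in K\cap\W$ maximize $\sum\log S_k(z-x)$ over $K$. Define $\bar y\in\W$ by $\xi_k(\bar y)=1/s_k$. By \eqref{abel}, optimality means that $z\cdot\bar y=h_K(\bar y)$. Thus $z\in\p K$ and
$$n=(z-x)\cdot\bar y\geq n^{-1/3}h_K(\bar y).$$
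Let $y\in\W$ be random, with $\xi_k(y)$ independent exponential variables of means $1/s_k$. The integral in the lemma is at least $|G|N^{-1/2}\prod s_k^{-1}$ times the expectation of $e^{z\cdot y-h_K(y)}$.

Let $\e=n^{-2/3}$. Divide $\{1,\dots,n\}$ into at most $C\e^{-1}\log n$ intervals, on each of which both $k$ and $n+1-k$ vary by a factor of at most $1+\e$. By concavity, the same is then true of $S_k(x')$ for every $x'\in\W$.

The sum of the $\xi_k(y)$ over an interval is log-concave, and its standard deviation $\sigma$ is at most its mean. Its density is at least $c/\sigma$ within distance $c\sigma$ of the mean; see \cite[Section 5]{LV}. Hence, with probability at least $(c\e)^{C\e^{-1}\log n}$, all these sums are within a factor $1\pm\e$ of their means. On this event, $|x'\cdot y-x'\cdot\bar y|\leq3\e\,x'\cdot\bar y$ for all $x'\in\W$. Therefore
$$h_K(y)-z\cdot y\leq6\e\,h_K(\bar y)\leq6n^{2/3},$$
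and the expectation is at least $e^{-Cn^{2/3}\log^2n}$.
\end{proof}

\subsection{Domains with small eigenvalue}

\begin{proof}[Proof of Proposition \ref{global}]
Steps 1--3 apply to every invariant domain with $|\Omega|=|T|$. Since $G$ is irreducible, the John ellipsoid of $\Omega$ is a centered ball. So $\Omega$ contains the centered ball of radius $1/n$, and is contained in that of radius $n^2$.

{\it Step 1 (Reduction to products).} The set $K$ in Lemma \ref{sets}(ii) is invariant, by the uniqueness of the eigenfunction. Let $x^*$ be the centroid of $K\cap\W$. Jensen's inequality, applied to $\exp(-\sum\xi_k/\xi_k(x^*))$ on $K\cap\W$, gives
$$|K|\leq|G|\,e^n\prod\xi_k(x^*).$$
Apply Lemma \ref{chamber} to $\ov\Omega$ and $x=(1-n^{-1/3})x^*\in K$. We obtain $z\in\W\cap\p\Omega$ such that
\begin{equation}\label{lam1}
\log\lambda[\Omega]\geq-n\log n-\sum_{k=1}^n\log\big(\xi_k(x)S_k(z-x)\big)-Cn^{3/4}.
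\end{equation}

Next, apply Lemma \ref{chamber} to the polar body $\Omega^\circ$ and the point $0$, and call the resulting point $p\in\W\cap\p\Omega^\circ$. Let $b$ be the concave function on $[0,1]$ that interpolates the values $b(k/N)=S_k(p)$ linearly. For $1\leq k\leq n$, these values lie between $n^{-C}$ and $n^C$. By the concavity of the logarithm, $\sum_{k\leq n}\log S_k(p)\leq N\int\log b+C\log n$. Since $n!\,|\Omega|=\int e^{-h_{\Omega^\circ}}$, we get
\begin{equation}\label{vol1}
\log|\Omega|\geq\log\frac{|G|}{n!}-N\int_0^1\log b\,du-Cn^{3/4}.
\end{equation}

{\it Step 2 (A potential adapted to $z$).} Let $\bar z(u)=z_i$ for $(i-1)/N<u\leq i/N$. Let $\rho$ maximize $\int_0^1\log\rho(\bar z)\,du$ among log-concave probability densities on $\R$ in Case S, or among nonincreasing ones on $[0,\infty)$ in Case Q. This is the log-concave maximum likelihood estimator. It exists, it is unique, and its logarithm is piecewise linear on its compact support \cite{DR, DSS}. In Case Q, we apply this result to the sample $\pm z_i$.

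We use two standard first-order conditions. Perturbing $\log\rho$ by multiples of itself gives $\int\log\rho(\bar z)=\int\rho\log\rho$. Perturbing it by negative multiples of $(\cdot-s)_+$ gives $\int(\zeta-s)_+\leq\int(\bar z-s)_+$, where $\zeta$ is the decreasing quantile function of $\rho$. Hence $\int_0^u\zeta\leq\int_0^u\bar z$ for all $u$. In Case S, linear perturbations give equality at $u=1$.

The function $\beta=\rho(\zeta)=-1/\zeta'$ is concave on $(0,1)$. Integrating by parts and using the concavity of $b$, we find
\begin{equation}\label{bbeta}
\int_0^1\frac b\beta=\int_0^1b'\zeta\leq\int_0^1b'\bar z=p\cdot z\leq1.
\end{equation}
In particular, $H:=\int_0^1\log(\beta/b)\geq0$.

Let $x_0$ be a maximum point of $\rho$, with $x_0=0$ in Case Q. The potential $\varphi=2\log\big(\rho(x_0)/\rho(x_0+\cdot)\big)$ satisfies
\begin{equation}\label{ent}
\max\beta=\frac1v,\qquad\int_0^1\log\beta=-\log v-\frac wv,\qquad\int_0^1\varphi(\bar z-x_0)=\frac{2w}v.
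\end{equation}
By Young's inequality, every profile satisfies $0<\int A'\bar z\leq\int\varphi^*(A')+2w/v$. Let $\Gamma'<\Gamma(\varphi)$. By the definition of $\Gamma$, there is a profile with
$$1+\F(A)-\int A'\bar z\geq\Gamma'+2\int\log\beta.$$
Among the multiples of $A$, the left hand side is largest when $\int A'\bar z=2$. So we may assume that
\begin{equation}\label{prof}
\int_0^1A'\bar z=2,\qquad\F(A)\geq1+\Gamma'+2\int_0^1\log\beta.
\end{equation}

{\it Step 3 (Discretization of the profile).} Define $y\in\W$ by $S_k(y)=NA(k/N)$. Then $z\cdot y=2N$. Since $S_k(y)\geq\max A$ for $1\leq k\leq n$ and $\sum\xi_k(z)\geq n^{-2}$, formula \eqref{abel} gives $\max A\leq n^C$.

Let $\theta_k(u)=(1-|Nu-k|)_+$. For $1\leq k<N$, we have $\xi_k(y)=\int\theta_k\,(-A'')$ and $A(k/N)\geq N\int\theta_kA$. By Jensen's inequality,
$$\log\big(\xi_k(y)S_k(y)\big)\geq N\int_0^1\theta_k\log(-AA'').$$
By \eqref{mass} and Jensen's inequality again, $N\int_0^1(\theta_0+\theta_N)\log(-AA'')\leq C\log n$. In Case Q, we now add $n^{-4}$ to every coordinate of $y$, so that $\xi_n(y)S_n(y)\geq n^{-7}$. In both cases, we then have $z\cdot y\leq2N+1$ and
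$$\sum_{k=1}^n\log\big(\xi_k(y)S_k(y)\big)\geq N\F(A)-C\log n.$$
On the other hand, the inequality $\log r\leq r-1$ and \eqref{abel} give
$$\sum_{k=1}^n\Big[\log\big(\xi_k(x)S_k(y)\big)+\log\big(\xi_k(y)S_k(z-x)\big)\Big]\leq z\cdot y-2n\leq3.$$
Thus \eqref{lam1} yields $\log\lambda[\Omega]\geq-n\log n+N\F(A)-Cn^{3/4}$. We combine this with \eqref{vol1} and \eqref{prof}, and let $\Gamma'$ increase to $\Gamma(\varphi)$. The result is
\begin{equation}\label{key}
\log\J(\Omega)\geq\log J_n+N\big(\Gamma(\varphi)-\log\kappa+2H\big)-Cn^{3/4}.
\end{equation}

{\it Step 4 (Stability).} Suppose now that $\lambda[\Omega]\leq\lambda[T]$, and put $\delta=n^{-1/16}$. By \eqref{key}, Lemma \ref{upper} and Proposition \ref{oneD}, we have $H\leq C\delta^4$ and
$$1-\frac wv+\frac{\min\{v_+,v_-\}}v\leq C\delta^4\quad\text{(Case S)},\qquad\frac wv\leq C\delta^4\quad\text{(Case Q)}.$$
Since $|\Omega|=|T|$, the estimate \eqref{vol1} shows that $\int\log b\geq-1-C\delta^4$ in Case S and $\int\log b\geq-C\delta^4$ in Case Q. As $H\geq0$, it follows from \eqref{ent} that $\max\beta\geq1-C\delta^4$ in both cases.

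We claim that $\beta\geq1-C\delta$ on $[\delta,2\delta]$. In Case Q, this holds because $\log(\max\beta/\beta)$ is nonnegative and nonincreasing, with integral $w/v$. In Case S, replacing $\Omega$ by $-\Omega$ exchanges $u$ with $1-u$ and $v_+$ with $v_-$, so we may assume that $v_+\leq v_-$. Then $\beta$ attains its maximum at $u=v_+/v<\delta$, and the claim follows from concavity.

By \eqref{bbeta}, the nonnegative function $b/\beta-1-\log(b/\beta)$ has integral at most $H$. So $b/\beta\geq1-C\delta^{3/2}$ somewhere in $[\delta,2\delta]$. Hence $S_k(p)\geq1-C\delta$ for some $1\leq k\leq3\delta N$.

Let $x\in\ov\Omega\cap\W$ be arbitrary. Since $q_k\cdot p\geq S_k(p)$, we obtain from \eqref{average} that $S_k(x)\leq(1+C\delta)k$. If $x_k\geq1$, then
$$\sum(x_i-1)_+\leq S_k(x)-k+N(x_k-1)\leq C\delta N.$$
If $x_k<1$, then this sum is at most $\max_{j\leq k}S_j(x)\leq2S_k(x)\leq C\delta N$. Thus $\exc(\Omega)\leq C\delta$.
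\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
For large $n$, Propositions \ref{global} and \ref{local} show that an invariant domain with $|\Omega|=|T|$ and $\lambda[\Omega]\leq\lambda[T]$ equals $T$ or $-T$. This proves (ii), and it proves (i) for the group $A_n$.

For $n\geq9$, the only other irreducible finite reflection groups are $B_n$ and its subgroup $D_n$. Let $\Omega$ be invariant under $D_n$, and let $\tilde\Omega$ be the convex hull of its $B_n$-orbit. The average of the $n$ coordinate reflections of a point $x$ is $(1-2/n)x$. Hence $(1-2/n)\tilde\Omega\subset\Omega\subset\tilde\Omega$, and $\J(\Omega)\geq c\J(\tilde\Omega)$. We apply \eqref{key} in Case Q and Lemma \ref{upper} in Case S. By Lemma \ref{kappa},
$$\J(\Omega)\geq\frac{e^{-Cn^{3/4}}\,8^n}{n!}>\frac{e^{Cn^{3/4}}\,7.17^n}{n!}\geq\J(\Delta).$$
This completes the proof of (i).
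\end{proof}

\begin{proof}[Proof of Corollary \ref{perm}]
Since $\J$ has a positive lower bound in each dimension \cite[Theorem 1.1]{L1}, we may assume that $n>n_0$. Use coordinates $(x',t)$, with $t$ along the diagonal. After an affine change of $t$, the projection of $\Omega$ to this axis is $(-1,1)$. By averaging over permutations, this interval lies in $\Omega$. Let $\Omega'$ be the projection of $\Omega$ to $\{t=0\}$. Steiner symmetrization gives $|\Omega|\geq2|\Omega'|/n$.

Take $K$ from Lemma \ref{sets}(ii), and let $K'$ be its projection. Then $|K|\leq2|K'|$ and
$$(h_K-h_\Omega)(y',t)\geq(h_{K'}-h_{\Omega'})(y')-2|t|.$$
By Lemma \ref{sets}, $\lambda[\Omega]\geq cn^{-2}\lambda[\Omega']$. Theorem \ref{main}(i) applies to $\Omega'$, so $\J(\Omega)\geq cn^{-4}\J(\Delta')$, where $\Delta'$ is an $(n-1)$-dimensional simplex.

It remains to check that $\J(\Delta)\leq C\J(\Delta')$. Write $\Delta=\{((1-s)x',s):x'\in\Delta',\ 0<s<1\}$. Take $K'\subset\Delta'$ from Lemma \ref{sets}(ii), and let $E$ be the part of $\Delta$ where $x'\in K'$ and $1/n\leq s\leq2/n$. Then $|E|\geq c|K'|/n$ and
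$$(h_\Delta-h_E)(y',t)\geq(1-2/n)(h_{\Delta'}-h_{K'})(y')+|t-h_{\Delta'}(y')|/n.$$
Lemma \ref{sets} now gives $\lambda[\Delta]\leq Cn^2\lambda[\Delta']$. Since $|\Delta|=|\Delta'|/n$, the corollary follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} Barthe, F.; Fradelizi, M. The volume product of convex bodies with many hyperplane symmetries. {\it Amer. J. Math.} {\bf 135} (2013), 311--347.
\bibitem{BNT} Brandolini, B.; Nitsch, C.; Trombetti, C. New isoperimetric estimates for solutions to Monge-Amp\`ere equations. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 1265--1275.
\bibitem{CLXX} Chen, S.; Li, Y.; Xi, D.; Xu, Z.-F. The Mahler conjecture in three dimensions. arXiv:2605.09334.
\bibitem{DR} D\"umbgen, L.; Rufibach, K. Maximum likelihood estimation of a log-concave density and its distribution function: basic properties and uniform consistency. {\it Bernoulli} {\bf 15} (2009), 40--68.
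\bibitem{DSS} D\"umbgen, L.; Samworth, R.; Schuhmacher, D. Approximation by log-concave distributions, with applications to regression. {\it Ann. Statist.} {\bf 39} (2011), 702--730.
\bibitem{Gu} Gu, C. Triangles minimize the Monge-Amp\`ere eigenvalue among planar bounded convex domains of a given area. arXiv:2609.15563.
\bibitem{L1} Le, N. Q. The eigenvalue problem for the Monge-Amp\`ere operator on general bounded convex domains. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 18} (2018); arXiv:1701.05165.
\bibitem{L2} Le, N. Q. Global Lipschitz and Sobolev estimates for the Monge-Amp\`ere eigenfunctions of general bounded convex domains. arXiv:2501.01358.
\bibitem{L3} Le, N. Q. Large dimension behavior of the Hessian eigenvalues of the unit balls. arXiv:2505.09409.
\bibitem{Ls} Lions, P.-L. Two remarks on Monge-Amp\`ere equations. {\it Ann. Mat. Pura Appl.} (4) {\bf 142} (1985), 263--275.
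\bibitem{LV} Lov\'asz, L.; Vempala, S. The geometry of logconcave functions and sampling algorithms. {\it Random Structures Algorithms} {\bf 30} (2007), 307--358.
\bibitem{OA} OpenAI. The Mahler conjecture for general convex bodies; The symmetric Mahler conjecture and its equality cases. Preprints, September 2026, github.com/openai/math.
\bibitem{RS} Rogers, C. A.; Shephard, G. C. Some extremal problems for convex bodies. {\it Mathematika} {\bf 5} (1958), 93--102.
\bibitem{SR} Saint-Raymond, J. Sur le volume des corps convexes sym\'etriques. {\it S\'eminaire d'Initiation \`a l'Analyse}, 1980/1981, Universit\'e Paris VI.
\bibitem{Sal} Salani, P. A Brunn-Minkowski inequality for the Monge-Amp\`ere eigenvalue. {\it Adv. Math.} {\bf 194} (2005), 67--86.
\bibitem{Tso} Tso, K. On a real Monge-Amp\`ere functional. {\it Invent. Math.} {\bf 101} (1990), 425--448.
\bibitem{Z} Zhou, Y. Uniqueness for the degenerate Monge-Amp\`ere equation on arbitrary bounded convex domains. arXiv:2608.22519.
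\end{thebibliography}

\end{document}
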